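\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}

\newcommand{\U}{\mathcal{U}}
\newcommand{\he}{\mathcal{H}_{\varepsilon}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The product problem for nonexpansive maps]{On the product problem for nonexpansive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fixed point property for continuous maps is not preserved by products, not even for compact polyhedra. We prove that nonexpansive maps behave differently: if two compact metric spaces have the fixed point property for nonexpansive maps, then so does their product with the maximum metric. No convexity is assumed on either factor. More generally, the product of such a compact space with any metric space having the approximate fixed point property has the approximate fixed point property. The proofs take place in posets of subsets of small diameter, and they also give product theorems for the fixed simplex and the fixed clique properties.
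\end{abstract}

\subjclass[2020]{47H09, 47H10, 54H25, 06A06, 05E45.}

\keywords{Fixed point property, nonexpansive maps, products, posets, approximate fixed points}

\maketitle

\section{Introduction}

In 1930 K. Kuratowski \cite{Kur} asked whether the product of two Peano continua with the fixed point property must have the fixed point property. The answer is negative. Lopez \cite{Lop} found a counterexample among compact polyhedra and Husseini \cite{Hus} found one among manifolds. For finite posets and order preserving maps, on the other hand, the same question was answered affirmatively by Roddy \cite{Rod}.

This article is about the metric version of the problem. A map $f$ between metric spaces is \textit{nonexpansive} if $d(f(x),f(x'))\le d(x,x')$ for all $x,x'$. A metric space $X$ has the \textit{fixed point property} (FPP) if every nonexpansive map $f:X\to X$ has a fixed point, and it has the \textit{approximate fixed point property} (AFPP) if $\inf_{x} d(x,f(x))=0$ for every such map. For compact spaces the two notions coincide.

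If $X$ and $Y$ have the FPP and $X\times Y$ is given the $\ell_p$ metric with $1\le p<\infty$, then $X\times Y$ has the FPP (see Kirk and Mart\'inez Ya\~nez \cite{KM}). Indeed, given a nonexpansive map $f=(f_1,f_2)$, one chooses for each $y$ any fixed point $x(y)$ of $f_1(\cdot,y)$, and the map $y\mapsto f_2(x(y),y)$ is automatically nonexpansive. This breaks down for the maximum metric
$$d((x,y),(x',y'))=\max \{d(x,x'),d(y,y')\},$$
which is the one that all products will carry from now on. Whether the FPP passes to these products is the \textit{product problem} of metric fixed point theory. Its study goes back to Kirk and Sternfeld \cite{KS}. They, and later Kirk \cite{Kir} and Kuczumow \cite{Kuc}, gave positive answers when one factor is a convex subset of a Banach space satisfying additional hypotheses. For approximate fixed points there is the following result \cite{EK}.

\begin{theorem}[Esp\'inola--Kirk '01] \label{convex}
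Let $X$ be a bounded closed convex subset of a Banach space and let $Y$ be a metric space with the AFPP. Then $X\times Y$ has the AFPP.
\end{theorem}

Kohlenbach and Leu\c{s}tean \cite{KL} extended Theorem \ref{convex} to convex subsets of hyperbolic spaces. In this line of work convexity is used to make the point $x(y)$, or an approximation of it, depend on $y$ in a nonexpansive way. That method is not available for a general compact space with the FPP, which need not even be contractible. As far as we know, the product problem has remained open for compact spaces, the setting in which Kuratowski posed his question. We solve it in this setting.

\begin{theorem} \label{main}
Let $X$ and $Y$ be compact metric spaces with the FPP. Then $X\times Y$ has the FPP.
\end{theorem}

For instance, take compact polyhedra or manifolds as in \cite{Lop} or \cite{Hus}. Their product has continuous self-maps without fixed points, but none of these maps is nonexpansive, no matter which compatible metrics are put on the factors.

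Compactness of the second factor turns out to be needed only for passing from approximate fixed points to exact ones. We obtain the following counterpart of Theorem \ref{convex}, which contains Theorem \ref{main}.

\begin{theorem} \label{mainprime}
Let $X$ be a compact metric space with the FPP and let $Y$ be a metric space with the AFPP. Then $X\times Y$ has the AFPP.
\end{theorem}

The fixed point hypotheses in both theorems are necessary, since each factor is a nonexpansive retract of the product. We make no claim about exact fixed points when $Y$ is not compact.

The central idea is to fix a scale $\varepsilon>0$ and to replace each space by the poset of its closed subsets of diameter at most $\varepsilon$. A nonexpansive map for the maximum metric then becomes an order preserving map on a product of two posets. These posets are infinite and are not assumed to have the fixed point property, so Roddy's theorem does not apply to them. However, his technique of working with the retractions obtained by iterating the partial maps (see \cite{Rod} and the account in \cite{Sch}) can be adapted. The adaptation requires fixed points for just two maps, and both can be chosen to come from nonexpansive self-maps of the factors.

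Theorem \ref{main} is proved in Section \ref{sectionmain} and Theorem \ref{mainprime} in Section \ref{sectionprime}. The final section treats countable products and products of simplicial complexes and graphs.

\section{Preliminaries}

All spaces and posets are non-empty. A \textit{fence} of length $k$ in a poset is a sequence $p_0,p_1,\ldots,p_k$ in which consecutive elements are comparable (possibly equal). A poset is \textit{connected} if any two of its elements are the ends of a fence. Order preserving maps send fences to fences.

We will use the following theorem of Abian and Brown \cite{AB}, together with its order dual.

\begin{prop} \label{abian}
Let $Q$ be a poset in which every non-empty chain has a supremum and let $\psi:Q\to Q$ be order preserving. If $\psi(q)\ge q$, then $\psi$ has a fixed point $q'\ge q$.
\end{prop}
\begin{proof}
The set $\{r\ge q \ | \ \psi(r)\ge r\}$ is closed under $\psi$ and under suprema of non-empty chains. By Zorn's lemma it has a maximal element, which must be fixed.
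\end{proof}

Throughout the article $\U$ is a fixed idempotent ultrafilter on the positive integers (see \cite{HS} for its existence). It is non-principal, and every sequence $(a_n)$ in a compact metric space satisfies
$$\lim_{m\to \U}\ \lim_{n\to \U} a_{m+n}=\lim_{n\to \U}a_n.$$
For a nonexpansive self-map $h$ of a compact metric space $M$ we define
$$h^\infty(x)=\lim_{n\to \U}h^n(x).$$
This is a standard substitute for the idempotent power of a self-map of a finite set. Using one ultrafilter for all maps will allow us to compare $h^\infty$ for different $h$.

By an \textit{ordered compact space} we mean a compact metric space $M$ with a partial order which is a closed subset of $M\times M$.

\begin{prop} \label{power}
Let $h$ be a nonexpansive self-map of a compact metric space $M$.
\begin{enumerate}
\item[(i)] $h^\infty h=hh^\infty$ and $h^\infty h^\infty=h^\infty$.
\item[(ii)] $h^\infty(x)=x$ if and only if $x\in h^k(M)$ for every $k\ge 1$.
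\end{enumerate}
Suppose moreover that $M$ is an ordered compact space and that $h$ is order preserving.
\begin{enumerate}
\item[(iii)] $h^\infty$ is order preserving. If $g$ is another nonexpansive order preserving self-map and $h\le g$ pointwise, then $h^\infty\le g^\infty$.
\item[(iv)] If $h(z)$ is comparable with $z$, then $h^\infty(z)$ is a fixed point of $h$.
\end{enumerate}
\end{prop}
\begin{proof}
By continuity, $h^m(h^\infty(x))=\lim_{n\to\U}h^{m+n}(x)$. Taking $m=1$, and then letting $m\to \U$, we get (i).

The sets $h^k(M)$ are closed and decrease with $k$, so each of them contains the image of $h^\infty$. Conversely, suppose that $x=h^n(u_n)$ for every $n$ and let $u=\lim_{n\to \U}u_n$. Since $d(h^n(u),x)\le d(u,u_n)$, we have $x=h^\infty(u)$, and then $h^\infty(x)=x$ by (i). This proves (ii).

The assertions of (iii) hold for the iterates $h^n$ and $g^n$, and they pass to the limit because the order is closed.

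For (iv), assume by symmetry that $h(z)\ge z$ and put $w=h^\infty(z)$. By (i) and (iii), $h(w)=h^\infty(h(z))\ge w$. Hence $h^n(w)\ge h(w)$ for all $n\ge 1$, and therefore $w=h^\infty(w)\ge h(w)$.
\end{proof}

Given a compact metric space $X$ and $\varepsilon>0$, let $\he(X)$ be the set of non-empty closed subsets of $X$ of diameter at most $\varepsilon$. The non-empty closed subsets of $X$ form a compact space with the Hausdorff metric, on which the diameter is continuous and inclusion is a closed relation. Thus $\he(X)$, ordered by inclusion, is an ordered compact space. Every non-empty chain in $\he(X)$ has a supremum, the closure of its union, and an infimum, its intersection.

\begin{lemma} \label{connected}
If $X$ is a compact metric space with the FPP, the poset $\he(X)$ is connected.
\end{lemma}
\begin{proof}
Every element lies above a singleton, and $\{x\},\{x,x'\},\{x'\}$ is a fence whenever $d(x,x')\le \varepsilon$. So it suffices to show that the equivalence relation on $X$ generated by $d(x,x')\le\varepsilon$ has a single class. The classes are open, hence closed. If one of them, $A$, is not the whole space, choose $a\in A$ and $b\in X\smallsetminus A$ at minimum distance. The map which sends $A$ to $b$ and $X\smallsetminus A$ to $a$ is nonexpansive and has no fixed point, a contradiction.
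\end{proof}

\section{A proof of the product Theorem \ref{main}} \label{sectionmain}

A fixed point of a map on a product is a solution of a system of two equations. We will start with a solution of the second equation and a fence which joins it to a solution of the first. The fence will then be shortened, one element at a time, until both solutions agree. The two lemmas which carry this out are abstract forms of Roddy's argument \cite{Rod}.

Let $P$ be an ordered compact space and let $Q$ be a poset. A \textit{monotone family} consists of nonexpansive order preserving maps $F_q:P\to P$, one for each $q\in Q$, such that $F_q\le F_{q'}$ whenever $q\le q'$. We will always write $E_q=F_q^\infty$. By Proposition \ref{power}, each $E_q$ is idempotent and $E_q(p)$ is order preserving in both $p$ and $q$.

We say that a subset $T\subseteq P\times Q$ has the \textit{lifting property} if the following two conditions hold for every $(p,q)\in T$.
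\begin{enumerate}
\item[(L1)] $E_q(p)=p$.
\item[(L2)] If $p'$ is comparable with $p$ and $E_q(p')=p'$, then there exists $q'$ comparable with $q$ such that $(E_{q'}(p'),q')\in T$.
\end{enumerate}

\begin{lemma} \label{fence}
Let $(F_q)_{q\in Q}$ be a monotone family on $P$ and let $T\subseteq P\times Q$ have the lifting property. Suppose that the poset $P$ is connected and that there exist $(p,q)\in T$ and $z\in P$ with $F_q(z)\ge z$. Then there exists $(p^*,q^*)\in T$ such that $F_{q^*}(p^*)=p^*$.
\end{lemma}
\begin{proof}
Consider the pairs formed by an element $r\in Q$ and a fence $p_0,\ldots,p_k$ of fixed points of $E_r$ such that
$$(p_0,r)\in T \quad \textrm{and} \quad F_r(p_k)=p_k.$$
There is at least one. Namely, take $r=q$ and apply $E_q$ to a fence from $p$ to $z$. The resulting fence starts at $p$ by (L1), and it ends at a fixed point of $F_q$ by Proposition \ref{power} (iv).

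Choose a pair with $k$ minimum and suppose that $k\ge 1$. By (L2) there is an $r'$ comparable with $r$ such that $(E_{r'}(p_1),r')\in T$. Since the family is monotone, $F_{r'}(p_k)$ is comparable with $F_r(p_k)=p_k$. By Proposition \ref{power} (iv), $E_{r'}(p_k)$ is a fixed point of $F_{r'}$. Therefore $r'$ and
$$E_{r'}(p_1),E_{r'}(p_2),\ldots,E_{r'}(p_k)$$
form a pair with a shorter fence, a contradiction. Hence $k=0$ and we can take $(p^*,q^*)=(p_0,r)$.
\end{proof}

\begin{lemma} \label{system}
Let $(F_q)_{q\in Q}$ be a monotone family on $P$ and let $G:P\times Q\to Q$ be order preserving. Suppose that the poset $P$ is connected, that every non-empty chain of $Q$ has a supremum and an infimum, and that there exist $p,z\in P$ and $q\in Q$ such that
$$G(E_q(p),q)\ge q \quad \textrm{and} \quad F_q(z)\ge z.$$
Then there exists $(p^*,q^*)\in P\times Q$ with $F_{q^*}(p^*)=p^*$ and $G(p^*,q^*)=q^*$.
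\end{lemma}
\begin{proof}
Let $T=\{(a,r)\in P\times Q \ | \ E_r(a)=a, \ G(a,r)=r\}$. For $a\in P$ consider the order preserving map $\psi_a:Q\to Q$ given by $\psi_a(r)=G(E_r(a),r)$. Whenever $r$ is a fixed point of $\psi_a$, the pair $(E_r(a),r)$ lies in $T$.

Condition (L1) holds by definition. If $(a,r)\in T$ and $a'=E_r(a')$ is comparable with $a$, then $\psi_{a'}(r)=G(a',r)$ is comparable with $G(a,r)=r$. By Proposition \ref{abian} or its dual, $\psi_{a'}$ has a fixed point comparable with $r$. This proves (L2).

Finally, $\psi_p(q)\ge q$, so $\psi_p$ has a fixed point $r\ge q$. Then $(E_r(p),r)\in T$ and $F_r(z)\ge F_q(z)\ge z$, and Lemma \ref{fence} applies.
\end{proof}

The next observation supplies the self-map of $Y$ to which the fixed point hypothesis will be applied. For a map $f=(f_1,f_2):X\times Y\to X\times Y$ and a point $y\in Y$, we denote by $\varphi_y:X\to X$ the partial map $f_1(\cdot,y)$.

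\begin{lemma} \label{section}
Let $X$ be a compact metric space, let $x_0\in X$, let $Y$ be a metric space and let $f$ be a nonexpansive self-map of $X\times Y$. Then the map $u:Y\to Y$ defined by $u(y)=f_2(\varphi_y^\infty(x_0),y)$ is nonexpansive.
\end{lemma}
\begin{proof}
We have $d(\varphi_y(x),\varphi_{y'}(x'))\le\max\{d(x,x'),d(y,y')\}$. By induction, $d(\varphi_y^n(x_0),\varphi_{y'}^n(x_0))\le d(y,y')$ for every $n$, and then $d(\varphi_y^\infty(x_0),\varphi_{y'}^\infty(x_0))\le d(y,y')$. Thus $y\mapsto(\varphi_y^\infty(x_0),y)$ is nonexpansive, and so is its composition with $f_2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $f$ be a nonexpansive self-map of $X\times Y$ and let $\varepsilon>0$. Take $P=\he(X)$ and $Q=\he(Y)$. If $A\in P$ and $B\in Q$, the set $A\times B$ is compact and has diameter at most $\varepsilon$ in the maximum metric. Hence we can define
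$$F_B(A)=f_1(A\times B)\in P, \qquad G(A,B)=f_2(A\times B)\in Q.$$
Both expressions are order preserving in $A$ and in $B$. Each $F_B$ is nonexpansive for the Hausdorff metric, because $F_B(A)=\bigcup_{y\in B}\varphi_y(A)$ and each $\varphi_y$ is nonexpansive. So $(F_B)_{B\in Q}$ is a monotone family. The poset $P$ is connected by Lemma \ref{connected}.

Choose $x_0\in X$. Since $Y$ has the FPP, the map $u$ of Lemma \ref{section} has a fixed point $y$. Since $X$ has the FPP, $\varphi_y$ has a fixed point $z$. Now $E_{\{y\}}(\{x_0\})=\{\varphi_y^\infty(x_0)\}$, and therefore
$$G(E_{\{y\}}(\{x_0\}),\{y\})=\{y\} \quad \textrm{and} \quad F_{\{y\}}(\{z\})=\{z\}.$$
By Lemma \ref{system} there exist $A\in P$ and $B\in Q$ with $f_1(A\times B)=A$ and $f_2(A\times B)=B$. Then $f$ maps $A\times B$ into itself, so $d(w,f(w))\le\varepsilon$ for every $w\in A\times B$. As $\varepsilon$ is arbitrary and $X\times Y$ is compact, $f$ has a fixed point.
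\end{proof}

\section{Only one compact factor} \label{sectionprime}

When $Y$ is not compact, two steps of the previous proof fail. The map $u$ has only approximate fixed points, and a chain of subsets of $Y$ may have empty intersection. We will repair both by allowing the second factor to be replaced by ultraproducts as we move along the fence.

In this section $X$ is a fixed compact metric space and $\Lambda$ is the space of its nonexpansive self-maps with the uniform metric. By the Arzel\`a--Ascoli theorem, $\Lambda$ is compact. Fix numbers $0<\varepsilon<\delta$ and put $D=\max\{\delta,\diam X\}$. A \textit{system} is a pair $(Z,g)$, where $Z$ is a metric space of diameter at most $D$ and $g=(g_1,g_2)$ is a nonexpansive self-map of $X\times Z$ such that
$$d(w,g(w))\ge\delta \quad \textrm{for every } w\in X\times Z.$$
As before, we write $\varphi_z=g_1(\cdot,z)\in\Lambda$ for $z\in Z$.

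The \textit{ultraproduct} $(Z,g)$ of a sequence of systems $(Z_n,g^{(n)})$ is defined as follows. The points of $Z$ are the classes $[z_n]$ of sequences with $z_n\in Z_n$. The distance is $d([z_n],[z'_n])=\lim_{n\to\U}d(z_n,z_n')$, and sequences at distance zero are identified. The map is
$$g(x,[z_n])=\Big(\lim_{n\to\U}g^{(n)}_1(x,z_n),\ [g^{(n)}_2(x,z_n)]\Big).$$
Taking limits in the defining inequalities shows that $g$ is well defined and that $(Z,g)$ is a system. Moreover, for any sequence $(x_n)$ in $X$,
\begin{equation} \label{limits}
\varphi_{[z_n]}=\lim_{n\to\U}\varphi_{z_n} \qquad \textrm{and} \qquad g_2\Big(\lim_{n\to\U}x_n,[z_n]\Big)=[g_2^{(n)}(x_n,z_n)].
\end{equation}
The second equality holds because each $g_2^{(n)}$ is nonexpansive. The ultraproduct of a constant sequence is called an \textit{ultrapower}.

Since the second factor will vary, we index the monotone family by sets of partial maps. Let $P=\he(X)$, and let $Q$ be the poset, under inclusion, of non-empty closed sets $\Phi\subseteq\Lambda$ such that
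$$d(\varphi(x),\varphi'(x'))\le\max\{d(x,x'),\varepsilon\} \quad \textrm{for all } \varphi,\varphi'\in\Phi \textrm{ and } x,x'\in X.$$
For $\Phi\in Q$ and $A\in P$ put $F_\Phi(A)=\{\varphi(x) \ | \ \varphi\in\Phi, \ x\in A\}$. This set is compact and has diameter at most $\varepsilon$, and $(F_\Phi)_{\Phi\in Q}$ is a monotone family on $P$.

A subset $B$ of the space of a system is \textit{small} if it is non-empty and $\diam B\le\varepsilon$. It is not required to be closed. For a small set $B$, the closure of $\{\varphi_z \ | \ z\in B\}$ in $\Lambda$ is an element of $Q$, which we denote by $\Phi(B)$. Let $T$ be the set of pairs $(A,\Phi)\in P\times Q$ such that $E_\Phi(A)=A$ and such that some system $(Z,g)$ contains a small set $B$ with
\begin{equation} \label{witness}
\Phi(B)=\Phi \quad \textrm{and} \quad g_2(A\times B)=B.
\end{equation}

\begin{lemma} \label{lifting}
The set $T$ has the lifting property.
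\end{lemma}
\begin{proof}
Only (L2) needs a proof. Let $(A,\Phi)\in T$, with $(Z,g)$ and $B$ as in (\ref{witness}), and let $A'=E_\Phi(A')$ be comparable with $A$.

Suppose first that $A'\supseteq A$. The small subsets of $Z$ form a poset which is closed under unions of non-empty chains, and $\psi(C)=g_2(E_{\Phi(C)}(A')\times C)$ defines an order preserving self-map of it. We have $\psi(B)=g_2(A'\times B)\supseteq B$. By Proposition \ref{abian}, $\psi$ has a fixed point $B'\supseteq B$. Then $\Phi'=\Phi(B')$ contains $\Phi$, and $(E_{\Phi'}(A'),\Phi')\in T$.

Suppose now that $A'\subseteq A$. Let $\mathcal{S}$ be the set of those $\Psi\in Q$ contained in $\Phi$ for which some system $(W,h)$ has a small set $C$ with
\begin{equation} \label{invariant}
\Phi(C)\subseteq\Psi \quad \textrm{and} \quad h_2(E_\Psi(A')\times C)\subseteq C.
\end{equation}
The set $B$ shows that $\Phi\in\mathcal{S}$.

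We claim that $\mathcal{S}$ has a minimal element. Let $\Psi_1\supseteq\Psi_2\supseteq\cdots$ be elements of $\mathcal{S}$, with systems $(W_n,h^{(n)})$ and small sets $C_n$ as in (\ref{invariant}). Their intersection $\Psi$ lies in $Q$ by compactness. In the ultraproduct $(W,h)$ consider the small set $C=\{[z_n] \ | \ z_n\in C_n \textrm{ for all } n\}$. By (\ref{limits}), $\Phi(C)\subseteq\Psi_k$ for every $k$, so $\Phi(C)\subseteq\Psi$. Since $E_\Psi(A')\subseteq E_{\Psi_n}(A')$ for every $n$, we also have $h_2(E_\Psi(A')\times C)\subseteq C$. Thus $\Psi\in\mathcal{S}$. As $\Lambda$ is second countable, every non-empty chain of closed subsets of $\Lambda$ contains a decreasing sequence with the same intersection. The claim now follows from Zorn's lemma.

Let $\Psi$ be minimal in $\mathcal{S}$, take $(W,h)$ and $C$ as in (\ref{invariant}), and put $A''=E_\Psi(A')$. It remains to turn the two inclusions of (\ref{invariant}) into equalities. Define $C_0=C$ and $C_{k+1}=h_2(A''\times C_k)$. These are non-empty subsets of $C$. In the ultrapower $(W^*,h^*)$ of $(W,h)$, let $B'$ be the set of points of the form $[z_n]$ with $z_n\in C_{k_n}$ for some non-negative integers $k_n$ which tend to infinity along $\U$. Then $B'$ is small, $\Phi(B')\subseteq\Psi$ and $h_2^*(A''\times B')\subseteq B'$.

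Conversely, let $[z_n]\in B'$ be as above. The set of $n$ with $k_n\ge1$ belongs to $\U$, so we may assume that $k_n\ge 1$ for all $n$. Write $z_n=h_2(x_n,z'_n)$ with $x_n\in A''$ and $z_n'\in C_{k_n-1}$. Then $x=\lim_{n\to\U}x_n$ lies in $A''$, the point $[z_n']$ lies in $B'$, and $h_2^*(x,[z_n'])=[z_n]$ by (\ref{limits}). Hence
$$h_2^*(A''\times B')=B'.$$
Since $E_{\Phi(B')}(A')\subseteq A''$, the set $B'$ shows that $\Phi(B')\in\mathcal{S}$. By minimality, $\Phi(B')=\Psi$. Therefore $(E_\Psi(A'),\Psi)\in T$, with $\Psi\subseteq\Phi$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{mainprime}}]
Suppose that $f$ is a nonexpansive self-map of $X\times Y$ with $\delta=\inf_w d(w,f(w))>0$. Take $0<\varepsilon<\delta$ and define $D$, $P$, $Q$ and $T$ as above. Let $Y'$ be the set $Y$ with the metric $\min\{d,D\}$. Since $D\ge\diam X$, the metric of $X\times Y'$ is that of $X\times Y$ truncated at $D$. Since also $D\ge\delta$, the pair $(Y',f)$ is a system. Let $(Z,g)$ be its ultrapower.

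Choose $x_0\in X$. By Lemma \ref{section} and the AFPP of $Y$, there are points $y_n\in Y$, $n\ge 1$, such that
$$d(f_2(x_n,y_n),y_n)\to 0, \quad \textrm{where } x_n=\varphi_{y_n}^\infty(x_0).$$
Let $x=\lim_{n\to\U}x_n$ and $y=[y_n]\in Z$. By (\ref{limits}), $g_2(x,y)=y$ and $\varphi_y=\lim_{n\to\U}\varphi_{y_n}$. For each $k\ge 1$, Proposition \ref{power} (i) and (ii) give points $v_n\in X$ with $x_n=\varphi_{y_n}^k(v_n)$, and passing to the limit we get $x\in\varphi_y^k(X)$. By Proposition \ref{power} (ii) again, $\varphi_y^\infty(x)=x$. It follows that $(\{x\},\{\varphi_y\})\in T$, with $B=\{y\}$ in (\ref{witness}).

Since $X$ has the FPP, the poset $P$ is connected and $\varphi_y$ has a fixed point $z$, so that $F_{\{\varphi_y\}}(\{z\})=\{z\}$. By Lemmas \ref{lifting} and \ref{fence}, there exists $(A,\Phi)\in T$ with $F_\Phi(A)=A$. Take a system $(W,h)$ and a small set $B\subseteq W$ with $\Phi(B)=\Phi$ and $h_2(A\times B)=B$. Then $h_1(A\times B)\subseteq F_\Phi(A)=A$, so $h$ maps $A\times B$ into itself. Every $w\in A\times B$ then satisfies $d(w,h(w))\le\varepsilon<\delta$, which contradicts the definition of a system.
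\end{proof}

\section{Two further product theorems}

By induction, Theorem \ref{main} holds for any finite number of factors. It extends to those countable products which are still compact.

\begin{coro}
Let $X_1,X_2,\ldots$ be compact metric spaces with the FPP such that $\diam X_i\to0$. Then $X=\prod_{i}X_i$, with the supremum metric, has the FPP.
\end{coro}
\begin{proof}
The hypothesis on the diameters makes $X$ compact. Choose a base point in each factor and let $r_n:X\to X$ replace all coordinates after the $n$-th by base points. The map $r_n$ is nonexpansive and its image is isometric to $X_1\times\cdots\times X_n$. If $f:X\to X$ is nonexpansive, then $r_nf$ has a fixed point $w_n$ in that image, and $d(w_n,f(w_n))\le\sup_{i>n}\diam X_i$. Any cluster point of the sequence $(w_n)$ is fixed by $f$.
\end{proof}

The second result is discrete, and it is much closer to Roddy's original theorem. A finite simplicial complex has the \textit{fixed simplex property} if every simplicial self-map sends some non-empty simplex onto itself. The product $K\times L$ of two complexes has as vertices the pairs formed by a vertex of $K$ and a vertex of $L$. Its simplices are the sets whose two projections are simplices. The fixed simplex property concerns only simplicial maps, and not all the order preserving self-maps of the face poset, so we use Lemma \ref{system} in place of the statement of \cite{Rod}.

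\begin{theorem} \label{simplicial}
Let $K$ and $L$ be finite simplicial complexes with the fixed simplex property. Then $K\times L$ has the fixed simplex property.
\end{theorem}
\begin{proof}
Let $P$ and $Q$ be the posets of non-empty simplices of $K$ and $L$. With the discrete metric, $P$ is an ordered compact space all of whose self-maps are nonexpansive. The complex $K$ is connected, for otherwise we could send one component to a vertex outside it and everything else to a vertex inside it. Hence the poset $P$ is connected.

Given a simplicial self-map $f=(f_1,f_2)$ of $K\times L$, put $F_\tau(\sigma)=f_1(\sigma\times\tau)$ and $G(\sigma,\tau)=f_2(\sigma\times\tau)$. This defines a monotone family and an order preserving map. Fix a vertex $x_0$ of $K$. For each vertex $y$ of $L$, the simplex $G(E_{\{y\}}(\{x_0\}),\{y\})$ consists of a single vertex $u(y)$. By monotonicity,
$$u(\tau)\subseteq G(E_\tau(\{x_0\}),\tau) \quad \textrm{for every } \tau\in Q.$$
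So $u$ is simplicial and it has a fixed simplex $\tau$, for which $G(E_\tau(\{x_0\}),\tau)\supseteq\tau$. Take $y\in\tau$. The simplicial map $f_1(\cdot,y)$ has a fixed simplex $\sigma$, for which $F_\tau(\sigma)\supseteq\sigma$.

By Lemma \ref{system}, there are $\sigma^*\in P$ and $\tau^*\in Q$ such that $f$ maps the simplex $\sigma^*\times\tau^*$ into itself. The periodic vertices of $f$ in $\sigma^*\times\tau^*$ form a fixed simplex.
\end{proof}

A finite reflexive graph has the \textit{fixed clique property} if every edge preserving self-map sends some non-empty clique onto itself. This is the fixed simplex property of its clique complex. The clique complex of the strong product of two graphs is the product of their clique complexes, so Theorem \ref{simplicial} has the following consequence.

\begin{coro}
The strong product of two finite reflexive graphs with the fixed clique property has the fixed clique property.
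\end{coro}

\end{document}
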